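# Toroidal and Boundary-Reducing Dehn Fillings at Distance Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Luecke proved that a toroidal and a boundary-reducing Dehn filling of a simple 3-manifold are at distance at most two. We show that when the distance is two, the toroidal filling contains an essential torus and an essential annulus, each meeting the core of the filling exactly twice. The first statement answers a question of Gordon and Luecke. The second completes the determination of the manifolds attaining their bound, by placing each of them on one of two known lists.

## 1. Introduction

A compact orientable 3-manifold is *simple* if it has no essential spheres, disks, annuli or tori. Fix a simple 3-manifold $M$ and a torus component $\partial_0M$ of its boundary. For a slope $\gamma$ on $\partial_0M$, write $M(\gamma)=M\cup V_\gamma$ for the Dehn filling and $K_\gamma$ for the core of the solid torus $V_\gamma$. The *distance* $\Delta(\gamma,\delta)$ between two slopes is their geometric intersection number.

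Suppose that $M(\gamma)$ is toroidal and $M(\delta)$ is boundary-reducible. The main theorem of [GL3] says that $\Delta(\gamma,\delta)\le2$. Equality can occur, and it has been analyzed under each of two additional hypotheses.

The first is that $M(\delta)$ is a solid torus. Then some essential torus meets $K_\gamma$ exactly twice [GL3, Theorem 6.1], and the possible knots $K_\delta$ were later determined in [GL4, Appendix] and [GL5, Theorem 4.2]. They are the knots $J_\varepsilon(\ell,m)$ of [GL5, Section 4], the analogs in a solid torus of the Eudave-Muñoz knots. The last paragraph of [GL3] raises the question whether the twice-punctured torus exists for an arbitrary boundary-reducible $M(\delta)$.

The second is that $M(\delta)$ is reducible and $M(\gamma)$ is annular. Hayashi and Motegi [HM1] found the first example. Eudave-Muñoz and Wu [EW, Section 2] found infinitely many, with $M(\delta)=(S^1\times D^2)\,\#\,\mathbb{RP}^3$. Lee [L] extended their family to a complete list of the simple manifolds with a reducible and an annular filling at distance two.

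This leaves the case where $M(\delta)$ is reducible and $M(\gamma)$ has no essential annulus, that is, where the piece of the torus decomposition of $M(\gamma)$ containing its boundary is hyperbolic. We show that this case does not occur, and we answer the question of [GL3].

**Theorem 1.1.** *Let $M$ be a simple 3-manifold with $M(\gamma)$ toroidal, $M(\delta)$ boundary-reducible, and $\Delta(\gamma,\delta)\ge2$. Then*

1. *$M(\gamma)$ contains an essential torus that meets $K_\gamma$ exactly twice;*
2. *$M(\gamma)$ contains an essential annulus that meets $K_\gamma$ exactly twice.*

The bound of [GL3] therefore drops to one outside the known lists.

**Theorem 1.2.** *Let $M$ be a simple 3-manifold with $M(\gamma)$ toroidal and $M(\delta)$ boundary-reducible. Then $\Delta(\gamma,\delta)\le1$, unless $\Delta(\gamma,\delta)=2$ and one of the following holds.*

1. *$M(\delta)$ is a solid torus and $K_\delta$ is one of the knots $J_\varepsilon(\ell,m)$.*
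2. *$M(\delta)$ is reducible, $M(\gamma)$ is annular, and $M$ is on the Eudave-Muñoz–Wu–Lee list of [L].*

Each alternative occurs for infinitely many $M$, by [GL5] and [EW].

We use the intersection graphs of [GL3] and the great web found there. The proof of [GL3, Theorem 6.1] embeds the solid torus in $S^3$ and applies the main theorem of [GL1, GL2]. No such embedding exists in general, so we work directly with the web. In particular we obtain a proof of the solid torus case that does not depend on that theorem.

Section 2 recalls the web and proves a lemma on 2-colorings of its edges. Section 3 uses the boundary of $M(\gamma)$ to restrict Scharlemann cycles. Let $t$ be the least number of points in which an essential torus meets $K_\gamma$. Sections 4 and 5 exclude $t\ge6$ and $t=4$, Section 6 constructs the annulus when $t=2$, and Section 7 deduces Theorem 1.2.

Several tools come from earlier work. The use of extended Scharlemann cycles, trigons and edge classes follows [GL1]; forked cycles also appear in [BGL]. The colorings are a version, for all $t$, of the dual orientations used for $t=2$ in [GL4]. Lemma 2.3 is a counting form of [HM2, Proposition 5.1], and a similar count of ascents appears in [C].

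## 2. The graphs and the great web

Until Section 7 we assume the hypotheses of Theorem 1.1. By [GL3, Theorem 1.1], $\Delta(\gamma,\delta)=2$. By [W2, Theorem 4.1], $\partial M$ consists of two tori and $M$ is a rational homology cobordism between them.

Put $N=M(\gamma)$ and $K=K_\gamma$. Then $N$ is a rational homology solid torus, and it is irreducible by [S]. Every torus in $N$ separates, and we call the side not containing $\partial N$ its *inside*.

Choose an essential torus $\hat T\subset N$ minimizing $t=|\hat T\cap K|$ among all essential tori. Thus $t$ is even and positive. The outside $X$ of $\hat T$ is *black* and the inside $X'$ is *white*. Choose an essential disk $\hat Q\subset M(\delta)$ meeting $K_\delta$ minimally.

The surfaces $T=\hat T\cap M$ and $Q=\hat Q\cap M$ are incompressible and boundary-incompressible. Make them transverse, with boundaries meeting minimally, and with no circle of intersection bounding a disk in either. Then no arc of intersection is boundary parallel in either. Subject to these conditions, position $Q$ so that

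$$\text{the number of disk components of } Q\cap X' \text{ is maximal.}\tag{$*$}$$

The arcs of $Q\cap T$ are the edges of graphs $G_Q\subset\hat Q$ and $G_T\subset\hat T$, as in [GL3, Section 2]. Number the vertices of $G_T$ modulo $t$ along $K$. These numbers *label* the edge endpoints in $G_Q$, and each label occurs twice at each vertex. An *$x$-edge* has a label $x$, and an *$ij$-edge* has labels $i$ and $j$. The *handle* $H_i$ is the part of $V_\gamma$ from vertex $i$ to vertex $i+1$. Each corner of $G_Q$ lies on a handle.

A *ghost label* of a subgraph $\Lambda\subset G_Q$ is an edge endpoint at a vertex of $\Lambda$ whose edge is not in $\Lambda$. We call $\Lambda$ a *great web* if:

- it is connected and its vertices all have the same sign;
- it has at most $t$ ghost labels;
- each complementary region, other than the *outside region* containing $\partial\hat Q$, is a face of $G_Q$.

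These regions are the *faces* of $\Lambda$. They are disks.

**Theorem 2.1** ([GL3, Theorem 2.3]). *$G_Q$ contains a great web.*

This is stated in [GL3] under a standing assumption that the distance is three. Its proof needs only distance at least two, and it is applied at distance two in the proof of [GL3, Lemma 6.3]. See also [G, Theorem 5.6].

Fix a great web $\Lambda$ with $V$ vertices, $E$ edges and $g$ ghost labels, of which $g_x$ equal $x$. Then $2E+g=2tV$, there are $E-V+1$ faces, and $V\ge2$ because there are no trivial loops. By the parity rule each edge of $\Lambda$ has one odd and one even label, so $\Lambda$ has $2V-g_x$ $x$-edges. We orient the boundary of each face so that all its corners run in the direction of $K$.

The boundary of each vertex of $G_T$ contains $2V$ points belonging to vertices of $\Lambda$. The two points belonging to any one vertex are *antipodal*: there are $V-1$ other such points on each side of them.

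**Lemma 2.2.** *Two edges of $\Lambda$ with the same label at the same vertex are not parallel in $G_T$.*

*Proof.* They would bound a family of $|\hat Q\cap K_\delta|+1$ parallel edges. By [GLi, p. 130, Case (2)], $M$ would then contain a cable space, exactly as in [GL3, Lemma 5.3]. ∎

By a *Scharlemann cycle on $H_i$* we mean a face of $\Lambda$ with all its corners on $H_i$. Its labels are $i$ and $i+1$, and its length is at least two. Its edges and two vertices do not lie in a disk in $\hat T$, since $N$ has no lens space summand.

**Lemma 2.3.** *For each label $x$ there are at least $V+1-g_x$ Scharlemann cycles. If $t\ge4$, one of them does not have $x$ as a label.*

*Proof.* Renumber so that $x=0$, and order the handles as $H_0,\dots,H_{t-1}$. Call a side of an edge an *ascent* if it leads from a corner on $H_i$ to a corner on $H_j$ with $j>i$. The two sides of an $ij$-edge lead from $H_{i-1}$ to $H_j$ and from $H_{j-1}$ to $H_i$. So an $x$-edge has no ascent, and any other edge has exactly one. Every face other than a Scharlemann cycle has an ascent. The number of Scharlemann cycles is therefore at least
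$$(E-V+1)-\bigl(E-(2V-g_x)\bigr)=V+1-g_x.$$

Since some label $y$ has $g_y\le1$, this number is also at least $V$. If $t\ge4$, no edge lies in two Scharlemann cycles, so at most $V-g_x/2$ of them have the label $x$. This is less than one of the two lower bounds. ∎

A coloring of the edges of $\Lambda$ by red and blue is *admissible* if, around each vertex of $G_T$, the red edges are consecutive among the edges of $\Lambda$. A vertex of $\Lambda$ is *alternating* if the edges with odd labels there have one color and those with even labels have the other.

**Lemma 2.4.** *For an admissible coloring:*

1. *every alternating vertex has a ghost label;*
2. *if no face is monochromatic, there are two alternating vertices such that each of $1,\dots,t$ is a ghost label at one of them.*

*Proof.* Direct red edges from their odd label to their even label, and blue edges the other way. The alternating vertices are the sources and sinks. Around each vertex of $G_T$ the outgoing edges are consecutive.

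(1) Suppose $v$ is a source with no ghost label. On each vertex of $G_T$, one of the two arcs joining the points of $v$ contains no incoming end. Its $V+1$ points are thus outgoing ends or ghost labels. Hence $E+g\ge t(V+1)$, which gives $g\ge2t$, a contradiction. Sinks are treated in the same way.

(2) Suppose there is a directed cycle, and take an innermost one. By (1) it encloses no source or sink. An edge inside it could therefore be extended in both directions to produce a smaller directed cycle. So it bounds a face, and that face is monochromatic.

Thus there is no directed cycle, and there are a source $u$ and a sink $v$. Suppose $i$ is a ghost label at neither. Then vertex $i$ of $G_T$ has an antipodal pair of outgoing ends and an antipodal pair of incoming ends. These pairs separate each other, contrary to admissibility. ∎

## 3. Small tori and Scharlemann cycles

Call a torus in $N$ *small* if it meets $K$ transversely in fewer than $t$ points. We will often use the fact that $N$, being toroidal, is not a union of two solid tori along an incompressible annulus.

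**Lemma 3.1.** *Let $F$ be a small torus whose inside $Y$ contains a loop essential in $N$. Then $Y$ is a solid torus or $F$ is parallel to $\partial N$. If $\hat T$ lies outside $F$ the first holds, and if $\hat T$ lies inside $F$ the second holds.*

*Proof.* By the choice of $t$, $F$ is compressible or parallel to $\partial N$. If it is compressible, then $Y$ is a solid torus or lies in a ball, and the latter is excluded. Finally, $\hat T$ lies neither in a solid torus nor in a collar of $\partial N$. ∎

**Lemma 3.2.** *Let $U$ be a solid torus and $F$ a torus in $\operatorname{int}N$, disjoint, with $|\partial U\cap K|+|F\cap K|<t$. Suppose $\partial U$ is joined to $F$ by an annulus $R$ that misses $K$ and whose interior misses $U\cup F$. Suppose the core $h$ of $R$ is essential in $N$ and winds at least twice around $U$. Then the inside $Y$ of $F$ is a solid torus. If $U$ is outside $F$, then $h$ is a longitude of $Y$.*

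*Proof.* Joining $F$ to $\partial U$ by two parallel copies of $R$ gives a small torus $F'$. Let $Y'$ be its inside.

Suppose $U\subset Y$ and $F$ is parallel to $\partial N$. The outside of $F'$ has non-zero first homology relative to $\partial N$, so it is not a collar. Hence $Y'$ is a solid torus. Then $N\cong Y$ is a union of two solid tori along an incompressible annulus, which is impossible.

Now suppose $U$ is outside $F$. The outside of $F$ is not a collar, since the simple curve $h\subset F$ is a proper power there. So $Y$ is a solid torus. Then $Y'$ is a union of copies of $Y$ and $U$ along an annulus, so $Y'\not\cong N$. Thus $Y'$ is a solid torus, which forces $h$ to be a longitude of $Y$. ∎

Let $\mathcal D$ be a set of disjoint disks properly embedded in $X\cap M$, or in $X'\cap M$, with boundaries on $T\cup\partial_0M$. Suppose they meet $k$ handles. Let $W(\mathcal D)$ be a regular neighborhood, in $X$ or $X'$, of the union of $\hat T$, these handles and these disks. Its frontier $F(\mathcal D)$ is obtained from $\hat T$ by tubing and compressing, and meets $K$ in $t-2k$ points.

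Suppose there are $k$ disks, and the matrix recording how often they run algebraically over the $k$ handles is non-singular. Then $F(\mathcal D)$ is a torus, and the matrix presents $H_1(W(\mathcal D),\hat T)$. By Lemma 3.1,

$$\text{if these disks are black, } F(\mathcal D) \text{ is parallel to } \partial N \text{ and the matrix presents } H_1(X,\hat T).\tag{$**$}$$

Let $\sigma$ be a Scharlemann cycle of length $n$ on a handle $H$. We say that $\sigma$ *has slope $h$* if its edges and vertices miss an essential simple closed curve $h\subset\hat T$. In that case the union of its edges, its vertices and their complementary disks has an annular neighborhood $A_\sigma$.

Let $Y_\sigma$ be a regular neighborhood of $A_\sigma\cup H\cup\sigma$ on the side of $\hat T$ containing $\sigma$. Its frontier is an annulus $B_\sigma$, and
$$|B_\sigma\cap K|=|A_\sigma\cap K|-2,\qquad \pi_1(Y_\sigma)/\langle\!\langle h\rangle\!\rangle\cong H_1(Y_\sigma,A_\sigma)\cong\mathbb Z/n .$$
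If two Scharlemann cycles $\sigma,\tau$ have no label in common, then they have a common slope and $A_\sigma\cap A_\tau=\emptyset$.

**Lemma 3.3.** *Suppose $t\ge4$.*

1. *There are no disjoint black disks $D,D'$ as above, each running over just one handle, at least once and always in the same direction, with the two handles distinct. In particular, at most one black handle carries Scharlemann cycles.*
2. *At most two white handles carry Scharlemann cycles. If two do, then $Y_\sigma$ is a solid torus for every white Scharlemann cycle $\sigma$.*
3. *At most four labels are labels of Scharlemann cycles.*

*Proof.* (1) By $(**)$, both $F(D)$ and $F(D,D')$ are parallel to $\partial N$, so the region between them is a product. Its first homology relative to $F(D)$ is $\mathbb Z/n'$, where $D'$ runs $n'$ times over its handle. Thus $n'=1$. But then the small torus $F(D')$ is parallel to $\hat T$.

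(2) Let $\sigma,\tau$ be Scharlemann cycles on distinct white handles. By Lemma 3.1, $\overline{X'-Y_\tau}$ is a solid torus. The incompressible annulus $B_\sigma$ cuts $Y_\sigma$ off from it, so $Y_\sigma$ is a solid torus. Suppose $\rho$ is a Scharlemann cycle on a third white handle. Collapsing the complement of $Y_\sigma\cup Y_\rho$ maps $\pi_1(\overline{X'-Y_\tau})\cong\mathbb Z$ onto a free product of two non-trivial groups, which is absurd.

(3) Otherwise two white handles and one black handle carry Scharlemann cycles, and some black cycle $\sigma$ has no label in common with some white cycle $\tau$. Put $Z=\overline{X'-Y_\tau}\cup Y_\sigma$. By $(**)$, $Z\cup Y_\tau$ is the complement of a collar of $\partial N$. The torus $\partial Z$ is small, and its outside has first homology $H_1(Y_\tau,A_\tau)\ne0$ relative to $\partial N$. So $Z$ is a solid torus. By (2), $N\cong Z\cup_{B_\tau}Y_\tau$ is a union of two solid tori, a contradiction. ∎

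The edges joining vertices $i$ and $i+1$ fall into at most four *classes*, namely their isotopy classes in the complement of these two vertices in $\hat T$. Identify the boundaries of the two vertices by means of a handle joining them. Then we have the following standard ordering rule; compare [GL3, Section 5].

**(R)** *The ends of the edges in one class are consecutive, and occur in the same order at both vertices. The classes occur in opposite cyclic orders at the two vertices.*

A Scharlemann cycle whose edges lie in just two classes has a slope.

**Lemma 3.4.** *If a Scharlemann cycle of length $n$ has $n-2$ consecutive edges in one class, then its edges lie in just two classes. In particular this holds when $n\le3$.*

*Proof.* Suppose the other two edges lie in two further classes. Number the corners modulo $n$ around the handle so that the $n-2$ edges lead from $0,\dots,n-3$ to $s,\dots,s+n-3$. By (R), the other two lead from $n-2$ to $n-1+s$ and from $n-1$ to $n-2+s$. One of these two edges ends where the other begins, so $s=0$. Then an edge leads from corner $0$ to itself, which is absurd. ∎

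## 4. The case $t\ge6$

Assume $t\ge6$. Let $\sigma$ be a Scharlemann cycle of length $n\le3$, say on $H_1$. A face across an edge of $\sigma$ has corners on $H_0$ and $H_2$.

We call $\sigma$ *extended* if there is a bigon of $\Lambda$ across each of its edges. We call it *forked* if $n=2$ and the faces across its edges are a bigon and a trigon, with all their corners on $H_0\cup H_2$. In both cases let $\mathcal D$ be the set of faces across the edges of $\sigma$.

**Lemma 4.1.** *If $\sigma$ is extended or forked, then:*

1. *$\sigma$ is black;*
2. *$H_0$ and $H_2$ both carry Scharlemann cycles;*
3. *some $03$-edge of a face in $\mathcal D$ does not have a bigon of $\Lambda$ on its other side.*

*Proof.* By Lemma 3.4, $\sigma$ has a slope $h$. The manifold $Y_\sigma$ is a genus two handlebody with a 2-handle attached along a primitive word $a^nh^{\pm1}$. So it is a solid torus around which $h$ winds $n$ times. Let $k$ be the number of vertices in $A_\sigma$ other than $1$ and $2$. Then $|\partial Y_\sigma\cap K|=2+2k$, and $k=0$ if $n=2$.

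We claim that the components of $F(\mathcal D)$ other than spheres are tori, each satisfying the hypotheses of Lemma 3.2 with $U=Y_\sigma$.

If $\sigma$ is forked, the matrix of $\mathcal D$ has determinant $\pm1$, so $F(\mathcal D)$ is a torus meeting $K$ in $t-4$ points. The edges of $\mathcal D$ have five ends at vertices $1$ and $2$, and four of these belong to the edges of $\sigma$. So one component of $\partial A_\sigma$ misses the edges of $\mathcal D$. A vertical annulus in a collar of $\hat T$ joins it to $F(\mathcal D)$.

If $\sigma$ is extended, let $\theta\subset\hat T$ be the graph formed by its edges. After the handles are shrunk to their cores, the bigons form a copy of $\theta\times I$ with both ends on $\hat T$. Both ends contain essential loops. Their complement in $\hat T$ therefore consists of two annuli and, if $n=3$, two disks $D\subset A_\sigma$ and $D'$.

These disks lie in a sphere component of $F(\mathcal D)$, which bounds a ball. Pushing $D$ across the ball shows, by the minimality of $t$, that $D'$ contains at least $k$ vertices. The rest of $F(\mathcal D)$ consists of one or two tori, which together meet $K$ at most $t-4-2k$ times. Each contains a copy of one of the two annuli, so it is joined vertically to $\partial A_\sigma$. This proves the claim.

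(1) If $\sigma$ were white, one of these tori would have $\hat T$ inside it. This contradicts Lemma 3.2.

(2) Now each of the tori bounds a solid torus in $X'$ with longitude $h$. In the extended case, $X'$ is thus a union of solid tori along longitudinal annuli, and $\pi_1(X')/\langle\!\langle h\rangle\!\rangle$ is free. In the forked case the determinant $\pm1$ gives $H_1(X')/\langle h\rangle=0$. In both cases $H_1(X')/\langle h\rangle$ is torsion free.

If a white Scharlemann cycle $\tau$ had slope $h$, then splitting $X'$ along $B_\tau$ would exhibit $H_1(Y_\tau,A_\tau)$ as a direct summand of this group. Therefore

$$\text{no white Scharlemann cycle has slope } h.\tag{4.1}$$

So every white Scharlemann cycle shares a label with $\sigma$. By Lemma 2.3 there is a Scharlemann cycle without the label $1$, and one without the label $2$. By Lemma 3.3(1) they are white, so they lie on $H_2$ and $H_0$.

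(3) Some two $03$-edges of $\mathcal D$ form an essential loop on $\hat T$. We have seen this in the extended case. In the forked case, suppose by symmetry that the trigon has two corners on $H_0$. Let $a,b$ be the cores of $H_0,H_2$. The two faces give relations
$$ae'bf'=1,\qquad apaebf=1,$$
where $e,e',p,f,f'$ are edges on $\hat T$ and $f,f'$ are the $03$-edges. If $f\simeq f'$, then $paee'^{-1}=1$, so $a$ and $b$ are homotopic into $\hat T$. Since $X'$ is $W(\mathcal D)$ with a solid torus attached, $\pi_1(\hat T)\to\pi_1(X')$ would be an isomorphism. This is impossible.

If (3) fails, the bigons across these two edges have opposite edges forming an essential loop through vertices $-1$ and $4$. As $t\ge6$, this loop misses the edges and vertices of $\sigma$, and those of a Scharlemann cycle on $H_2$. The latter then has slope $h$, contradicting (4.1). ∎

Let $\Lambda_x$ consist of the vertices and the $x$-edges of $\Lambda$. A complementary region is *bounded* if it misses $\partial\hat Q$.

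**Lemma 4.2.** *If $g_x\le3$, then some bounded complementary region of $\Lambda_x$ is a disk with two or three sides.*

*Proof.* Suppose not. A one-sided disk would give a trivial loop, so every bounded disk region has at least four sides. Consider a component of $\Lambda_x$ that encloses no other component. Let it have $V'$ vertices and $g'$ ghost labels $x$, and let its outer boundary have length $\ell$. It has $2V'-g'$ edges and $V'-g'+1$ bounded regions. Counting sides gives
$$2g'\ge\ell+4 .$$
An enclosed component would have no ghost labels. So no component is enclosed, and each has $g'\ge2$. Since $g_x\le3$, $\Lambda_x$ is connected.

Each ghost label $x$ lies in one of the $\ell$ corners of the outer region of $\Lambda_x$. Suppose two lie in the same corner, and join them to $\partial\hat Q$ by disjoint arcs missing $\Lambda$. The arcs cut off a disk that meets $\Lambda_x$ only along this corner. Any edge of $\Lambda$ in that disk would be a trivial loop, so all $t+1$ labels along it are ghost labels. This is impossible.

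Hence $\ell\ge g_x$, and the inequality gives $g_x\ge4$, a contradiction. ∎

**Proposition 4.3.** $t\le4$.

*Proof.* Suppose $t\ge6$. Since $4(t-4)>t$, Lemma 3.3(3) provides a label $x$ with $g_x\le3$ that is not a label of any Scharlemann cycle. Let $\Phi$ be a disk given by Lemma 4.2.

Each edge of $\Lambda$ in $\Phi$ joins distinct corners of $\Phi$. If $\Phi$ has two sides, it is a union of bigons. If it has three, it contains one trigon $d$, and from each edge of $d$ a family of parallel edges runs out to a side of $\Phi$. The sides of $\Phi$ are the only $x$-edges involved.

Number the labels so that $x=0$. Consider an ascent from $H_i$ to $H_j$, either in $d$ or, when $\Phi$ has two sides, in one of its bigons. The family beyond it consists of edges labelled $(i+1+m,\ j-m)$, for $m=0,1,\dots$. It continues until an $x$-edge is reached, hence at least to $m=j-i$. So it contains a Scharlemann cycle of length two on $H_{(i+j)/2}$. This cycle is preceded by $(j-i)/2-1$ bigons and followed by at least $(j-i)/2$ bigons. One of the latter has its corners on $H_i$ and $H_j$.

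Suppose first that $\Phi$ has two sides, or that $d$ is a Scharlemann cycle. Then $\Phi$ contains a Scharlemann cycle $\sigma$ from each of whose edges a family runs out to $\partial\Phi$. By the choice of $x$, $\sigma$ is extended. By Lemma 4.1(2), $x$ is not a label of either adjacent handle. So there is a second bigon in every family, contradicting Lemma 4.1(3).

Thus $d$ exists and has an ascent. Suppose it has one with $j-i\ge4$. The corresponding Scharlemann cycle $\sigma$ is extended. By Lemma 4.1, $\sigma$ is black, $j=i+4$, and $H_{i+1},H_{i+2},H_{i+3}$ all carry Scharlemann cycles. No other handle does, by Lemma 3.3. So the third corner of $d$ lies on $H_i$, $H_{i+2}$ or $H_{i+4}$, since otherwise a further ascent would give a Scharlemann cycle on another handle.

By $(**)$ applied to $\sigma$, the core of $H_{i+2}$ generates $H_1(X,\hat T)\cong\mathbb Z/2$. Let $d'$ be the bigon with corners on $H_i$ and $H_{i+4}$. If the third corner of $d$ is on $H_{i+2}$, then $d$ and $d'$ show that this core is zero in $H_1(X,\hat T)$. Otherwise the matrix of $\{d,d'\}$ has determinant $\pm1$, and $(**)$ gives $H_1(X,\hat T)=0$. Both are contradictions.

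Hence every ascent of $d$ has $j=i+2$. The indices of its corners, in cyclic order, are
$$(i,i,i+2),\qquad (i,i+2,i+2)\qquad\text{or}\qquad(i,i+2,i+4).$$
Let $\sigma$ be the Scharlemann cycle on $H_{i+1}$ adjacent to $d$, and let $d_1$ be the bigon beyond it.

In the first two cases $\sigma$ is forked. By Lemma 4.1(2), $x$ is neither $i$ nor $i+3$. So the edges of $d$ and $d_1$ with these two labels have bigons beyond them, contradicting Lemma 4.1(3).

In the third case $H_{i+1}$ and $H_{i+3}$ both carry Scharlemann cycles, so they are white. There is also a black bigon $d_2$ with corners on $H_{i+2}$ and $H_{i+4}$. The matrix of $\{d,d_1,d_2\}$ has determinant $\pm1$. Thus $F(d,d_1,d_2)$ is a torus with $\hat T$ inside it, meeting $K$ in $t-6$ points. As in the forked case, the edges of these faces have just five ends at the vertices of $\sigma$, so they miss a component of $\partial A_\sigma$. This contradicts Lemma 3.2 with $U=Y_\sigma$. ∎

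## 5. The case $t=4$

Assume $t=4$, with $H_1$ and $H_3$ white. By Lemma 2.3 two opposite handles carry Scharlemann cycles, and by Lemma 3.3(1) they are white. Fix cycles $\sigma_1$ on $H_1$ and $\sigma_3$ on $H_3$, with common slope $h$. By Lemma 3.3(2), $Y_{\sigma_1}$ is a solid torus. The curve $h$ winds at least twice around it, and its boundary meets $K$ twice.

Choose an essential loop formed by two edges of $\sigma_1$, and one formed by two edges of $\sigma_3$. They cut $\hat T$ into annuli $C$ and $C'$. In $G_T$ the $12$-edges form two parallel families $e_1,e_2$, and the $34$-edges form two parallel families $f_1,f_2$.

The $23$- and $41$-edges of $\Lambda$ are spanning arcs of $C$ or $C'$, and we call them *cross edges*. Around each of vertices $1$ and $2$ we see, in cyclic order, $e_1$, the cross edges in one annulus, $e_2$, and the cross edges in the other. The same holds at vertices $3$ and $4$ with $f_1,f_2$.

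**Lemma 5.1.** *No black Scharlemann cycle has all its edges in $C$, or all in $C'$.*

*Proof.* By symmetry, suppose $\sigma$ is on $H_2$ and has its edges in $C$. Then $\sigma$ has slope $h$, and $A_\sigma$ contains only vertices $2$ and $3$. By Lemma 3.1, $Y_\sigma$ is a solid torus.

Enlarge $A_\sigma$ and $A_{\sigma_1}$ to a common annulus $A$ containing vertices $1,2,3$ but not $4$, and enlarge $Y_\sigma$ and $Y_{\sigma_1}$ accordingly. Then $Y_\sigma\cup_AY_{\sigma_1}$ is Seifert fibered over the disk with two exceptional fibers, and its boundary meets $K$ twice. It is neither a solid torus nor homeomorphic to $N$, contradicting Lemma 3.1. ∎

**Lemma 5.2.** *A white face of $\Lambda$ that has a cross edge has cross edges in both $C$ and $C'$.*

*Proof.* Suppose that $w$ has cross edges, all in $C$. Cut $X'\cap M$ along $\sigma_1\cup\sigma_3$ to get an irreducible manifold with torus boundary. On this torus $\partial w$ misses a core of $C'$, which is essential in $N$. So $\partial w$ bounds a disk $D$ on the torus, and $w\cup D$ bounds a ball $B$.

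The corners of $\sigma_1$ cut $H_1\cap\partial_0M$ into rectangles. The corners of $w$ in one rectangle are oriented in parallel, while $D$ lies always on the same side of $\partial w$. So each rectangle contains at most one corner of $w$. All $23$-edges in $C$ abut a single rectangle, as do all $41$-edges in $C$. Hence $w$ has at most two cross edges.

Take a core of $C$ that meets each spanning edge of $G_T$ in $C$ once and otherwise misses $Q$. It meets $\partial D$ exactly twice, so it meets $D$ in an arc $\beta$.

Since $Q$ is incompressible, all faces of $G_Q$ in $B$ are disks. Among those meeting $\beta$, including $w$, choose $w'$ with boundary innermost on $D$. A subarc of $\beta$ joins two distinct edges of $w'$. Together with an arc in $w'$, it bounds a disk in $B$ whose interior misses $Q$. Pushing $Q$ across this disk splits $w'$ into two disks. It leaves the other white faces unchanged and creates no circle of intersection. This contradicts $(*)$. ∎

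For $i,j\in\{1,2\}$, color $e_i$, $f_j$ and the cross edges in $C$ red, and the other edges blue. These four colorings are admissible.

**Lemma 5.3.** *At least three of the four colorings have a monochromatic face.*

*Proof.* Suppose one has none, and let $u,v$ be the alternating vertices from Lemma 2.4(2). Since $g\le4$, each $g_i$ equals $1$. Let $u_i$ be the one of $u,v$ at which $i$ is not a ghost label. The two edges with label $i$ at $u_i$ have the same color, and by Lemma 2.2 they are not parallel. So either

(a) both are cross edges, lying in the same annulus; or

(b) exactly one is a cross edge.

Suppose (a) holds for both $i=1$ and $i=2$. Two non-parallel $23$-edges in an annulus separate vertex $1$ from vertex $4$ in it, and similarly with the roles of $23$ and $41$ exchanged. So all $23$-edges lie in one annulus and all $41$-edges lie in the other. By Lemma 5.1 there are no black Scharlemann cycles.

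On vertex $2$ of $G_T$, one arc between the antipodal points of $u_2$ contains only ends of $23$-edges and at most one ghost label. So $\Lambda$ has at least $V$ $23$-edges. It has $2V-1$ edges with each label, hence at most $V-1$ $12$-edges and at most $V-1$ $34$-edges. This allows at most $V-1$ Scharlemann cycles, contradicting Lemma 2.3.

Thus (b) holds for some $i\in\{1,2\}$, and by symmetry for some $i\in\{3,4\}$. The vertices $u,v$ are the only ones with ghost labels, so they are alternating in any coloring without a monochromatic face. The two instances of (b) then determine the colors of $e_1,e_2,f_1,f_2$. So there is only one such coloring. ∎

**Proposition 5.4.** $t\ne4$.

*Proof.* A white Scharlemann cycle uses both $e_1$ and $e_2$, or both $f_1$ and $f_2$. By Lemmas 5.1 and 5.2, a monochromatic face is therefore black and is not a Scharlemann cycle. Such a face has equally many $12$-edges and $34$-edges, and at least one of each.

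Choose a monochromatic face for each of three colorings. Two of them, $d$ and $d'$, are both red or both blue. By symmetry we may assume that all their cross edges lie in $C$, that the $12$-edges of $d$ lie in $e_1$, and that those of $d'$ lie in $e_2$.

Let $h'$ be a core of $C'$ missing their edges, and let $F$ be the component of $F(d,d')$ containing a copy of $h'$. Then $F$ misses $K$. By Lemma 3.2 with $U=Y_{\sigma_1}$,

$$\text{if } F \text{ is a torus, it bounds a solid torus in } X\cap M \text{ with longitude } h'.\tag{5.1}$$

In particular $F(d,d')$ is not a single torus. Let $\Sigma$ be the genus three surface obtained by tubing $T$ along $H_2$ and $H_4$. Each of $\partial d,\partial d'$ is non-separating in $\Sigma$, and we conclude that together they separate it. Call the pieces $\Sigma'\supset h'$ and $\Sigma''$.

All corners on a handle are oriented in parallel, and $\Sigma'$ lies on a fixed side of each curve. So the corners of $d$ and $d'$ alternate around each black handle. It follows that each face has just one $12$-edge, and hence just one $34$-edge.

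The edges of $d$ and $d'$ cut $T$ into regions. The surfaces $\Sigma'$ and $\Sigma''$ are made of these regions, joined by rectangles on the handles. A region $R$ meeting $\partial T$ in $c$ arcs contributes $\chi(R)-c/2$ to the Euler characteristic. This is never positive, and it is zero only for a bigon.

The two $12$-edges are not parallel, so $\Sigma''$ contains a region that is not a bigon. As $\chi(\Sigma'')$ is even, it is at most $-2$. The region $R\subset\Sigma'$ containing $h'$ is not a disk and meets all four vertices, so it contributes at most $-2$. But $\chi(\Sigma)=-4$. Hence $\chi(\Sigma')=-2$, the region $R$ is an annulus meeting each vertex once, and every other region of $\Sigma'$ is a bigon.

The two $12$-edges lie on one component of $\partial R$ and the two $34$-edges lie on the other. So the bigons lie between cross edges. Thus $\Sigma'$ is $R$ with two strips attached, each joining the two components of $\partial R$. One strip runs only over $H_2$ and the other only over $H_4$, each always in the same direction.

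In particular $F$ is a torus. Close up the cores of the strips by disjoint spanning arcs of $R$. This gives disjoint curves on $F$, each meeting $h'$ once. By (5.1), after suitable Dehn twists along $h'$ they bound disjoint disks in $X\cap M$. This contradicts Lemma 3.3(1). ∎

Propositions 4.3 and 5.4 prove Theorem 1.1(1).

## 6. The case $t=2$

We now know that $t=2$. Every face of $\Lambda$ is a Scharlemann cycle, so it has edges in at least two classes. Name the four classes $a,b,c,d$ in cyclic order; some may be empty. Our goal is a black face with edges in only two classes.

Choose the great web $\Lambda$ with as few edges as possible. Any subgraph of $\Lambda$ has equally many ghost labels $1$ and $2$. If $\Lambda$ had none, it would have no separating edge, and deleting an edge next to the outside region would give a smaller great web. So $g_1=g_2=1$, and $\Lambda$ has $V$ faces.

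The $2V$ white corners at the vertices of $\Lambda$ are cyclically ordered around the white handle. For such a corner $p$, let $p^*$ be the antipodal one, at the same vertex. The *tail* and *head* of an edge are the white corners at its ends labelled $1$ and $2$ respectively.

Just one corner $y$ is not a head, and just one corner $z$ is not a tail. The white faces are the directed cycles of edges. The white part of the boundary of the outside region is a directed path $\omega$ from $y$ to $z$.

**Lemma 6.1.** *No edge has the outside region on both sides. A white face has at most one edge adjacent to the outside region.*

*Proof.* Deleting an edge of the first kind leaves two components, each with two ghost labels. Each is a smaller great web.

Deleting two edges of a white face that are both adjacent to the outside region also leaves two components. One contains $\omega$, and hence both original ghost labels. The other is a smaller great web. ∎

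Dividing the cyclically ordered classes into two non-empty intervals gives an admissible coloring. We denote such colorings by $ab|cd$, $b|cda$, and so on.

**Lemma 6.2.** *Suppose such a coloring has no monochromatic face. Then $y$ and $y^*$ are the tails of two edges of the same color, say red. Moreover, for a class $\epsilon$ at one end of the red interval, every white face has a red edge that is not in $\epsilon$.*

*Proof.* A *switch* is a corner between two edges of $\Lambda$ of different colors. Each of the $V$ faces has at least two switches. A vertex without ghost labels has at most two, by Lemma 2.4(1). A vertex with one ghost label has at most two, and a vertex with two ghost labels has at most one. So every vertex has exactly two switches, all switches lie in faces, and $y,z$ are at different vertices.

It follows that the edges with tails $y,y^*$ have one color, say red, and the edge with head $y^*$ is blue. The path $\omega$ has no switch, so it is red. Hence the edges with heads $z,z^*$ are red, and the edge with tail $z^*$ is blue.

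Orient the circle of white corners so that $z^*,y,z,y^*$ occur in this order. Let $I$ be the smallest arc containing all blue tails and no red tail. Define $J$ in the same way for heads. Then
$$z^*\in I\subset(y^*,y),\qquad y^*\in J\subset(z,z^*).$$

Let $Z$ be the component of the complement of $I\cup J$ containing $[y,z]$. It follows $I$ and precedes $J$. A corner $p\notin I\cup Z\cup J$ would lie in $(y^*,z^*)$, so that $p^*\in(y,z)$. All four edges at its vertex would then be red, which is impossible. So there is no such corner. In particular every corner of $\omega$ lies in $Z$.

Order the arc $(I-J)\cup Z\cup(J-I)$ linearly. All red tails lie in $Z\cup(J-I)$, and all red heads lie in $(I-J)\cup Z$. Let $\epsilon$ be the red class that follows the blue classes in the order of tails. By (R), the edges of $\epsilon$ have the lowest tails among the red edges, and their heads occur in the same order as their tails.

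Suppose a white face has all its red edges in $\epsilon$. A maximal red path in its boundary has corners $p_0,\dots,p_r$, with $p_0\in J-I$, $p_r\in I-J$, and the others in $Z$. Let $p\in Z$ be the tail of an edge of $\omega$. Then $p_k>p>p_{k+1}$ for some $k$. So this edge is in $\epsilon$, and its head is less than $p_{k+1}$, hence less than $p$. Thus $\omega$ is decreasing, although $y<z$. This is a contradiction. ∎

**Lemma 6.3.** *Suppose no black face has edges in only two classes. After renaming the classes, every white face has an edge in $b$, and some face has none.*

*Proof.* Suppose first that one of $ab|cd$ and $bc|da$ has no monochromatic face. Apply Lemma 6.2, renaming so that the red classes are $a,b$ and $\epsilon=a$. Then every white face has an edge in $b$. By Lemma 2.2 the edges with tails $y,y^*$ lie one in $a$ and one in $b$. They have different colors in $b|cda$, so by Lemma 6.2 that coloring has a monochromatic face. Its edges cannot all be in $b$, so none is.

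Suppose next that both colorings have monochromatic faces. These are white. After renaming, there is a white face $w_1$ using exactly $a,b$ and a white face $w_2$ using exactly $b,c$.

Let a white face $w$ have $n_a,n_b,n_c,n_d$ edges in the four classes. Let $H$ be the white handle. In a suitable basis, the class of $\partial w$ in $H_1(\hat T\cup H)\cong\mathbb Z^3$ is
$$(n_a+n_b+n_c+n_d,\ \ n_b+n_c,\ \ n_c+n_d).$$
So $n_c+n_d$, $n_a+n_d$ and $n_b-n_d$ are linear functions of this class. The boundaries of the white faces are disjoint curves on a genus two surface, so their classes span at most a plane. Thus $[\partial w]=\lambda_1[\partial w_1]+\lambda_2[\partial w_2]$ with rational coefficients. The first two functions show that $\lambda_1,\lambda_2\ge0$. The third then gives $n_b>n_d\ge0$.

Finally, suppose $b|cda$ has no monochromatic face. In Lemma 6.2 the red interval cannot be $\{b\}$, since white faces exist. So $\epsilon$ is $a$ or $c$, and $w_1$ or $w_2$ contradicts that lemma. Hence some face has no edge in $b$. ∎

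**Proposition 6.4.** *Some black face of $\Lambda$ has edges in only two classes.*

*Proof.* Suppose not, and take $b$ as in Lemma 6.3. The face $f_0$ with no edge in $b$ is black.

All black faces have the same cyclic sequence of classes, by the argument of [GL3, Lemma 5.6], which we recall. By $(**)$, $X\cap M$ is $T^2\times I$ with one 1-handle attached. So $f_0$ is its only non-separating disk up to isotopy. The boundaries of the black faces are therefore conjugate in $\pi_1(\hat T)*\mathbb Z$, the fundamental group of $\hat T$ with the black handle attached. The conjugacy class determines the cyclic sequence.

Hence no black face has an edge in $b$, and each edge in $b$ has the outside region on its black side.

We next show that all white bigons use the same pair of classes. Each uses $b$. Suppose two of them use different second classes. Number their four corners in cyclic order so that the edges in $b$ have tails $0,1$. By (R), the four edges are
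$$0\to s,\qquad 1\to1+s,\qquad 2\to3+s,\qquad 3\to2+s\pmod 4.$$
They exchange $\{0,1\}$ with $\{2,3\}$, so $s=2$. Then $0\to2\to1$, which is not a bigon.

Call a corner of a black face *free* if the other black corner at its vertex is in the outside region. Let $e$ be an edge of a black face between two free corners, and consider the white side of $e$.

- If it is a face $w$, the edges of $w$ before and after $e$ are both adjacent to the outside region. By Lemma 6.1 they coincide, so $w$ is a bigon.
- If it is the outside region, an edge of $\omega$ before or after $e$ would have the outside region on both sides. So $\omega=e$.

Thus all such edges lie in one class, with at most one exception.

Form a graph with a node for each black face, and an edge for each vertex of $\Lambda$ at which both black corners lie in faces. A cycle in this graph would enclose a white face with no edge adjacent to the outside region. But every white face has an edge in $b$. So the graph is a non-empty forest.

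If the forest has one node, let $f$ be that face; all its corners are free. Otherwise at least two nodes have valency at most one, and we choose one of them, $f$, not containing the exceptional edge. In either case, if $f$ has length $n$, it has $n-2$ consecutive edges in one class. By Lemma 3.4 it has edges in only two classes, a contradiction. ∎

*Proof of Theorem 1.1(2).* Let $\sigma$ be the black face from Proposition 6.4. It has a slope, and $A_\sigma$ contains both points of $\hat T\cap K$. By $(**)$, the complement of $X'\cup Y_\sigma$ is a collar of $\partial N$, and this collar misses $K$.

Extend $A_\sigma$ vertically through the collar to a properly embedded annulus $\hat A\subset N$. It is incompressible, meets $K$ twice, and cuts $N$ into copies of $X'$ and $Y_\sigma$. It is not boundary parallel, because $X'$ is not a solid torus and $H_1(Y_\sigma,A_\sigma)\ne0$. So $\hat A$ is essential. ∎

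## 7. The manifolds at distance two

*Proof of Theorem 1.2.* Suppose $\Delta(\gamma,\delta)\ge2$. As in Section 2, the distance is two and $\partial M(\delta)$ is a single torus. This torus is compressible, so $M(\delta)$ is a solid torus or is reducible.

By [GL5, Theorem 4.2], a knot in a solid torus with irreducible atoroidal exterior and a non-integral toroidal surgery is one of the $J_\varepsilon(\ell,m)$, up to a homeomorphism of the solid torus. This gives (1) in the first case.

In the second case $M(\gamma)$ is annular by Theorem 1.1(2). So $M$ has a reducible and an annular filling at distance two, and [L] lists all simple manifolds with this property. This gives (2). ∎

When $\partial M$ consists of tori, the conclusion extends to all non-simple fillings.

**Corollary 7.1.** *Let $M$ be a simple 3-manifold bounded by tori, with $M(\delta)$ boundary-reducible. Suppose $M$ is neither the exterior of a knot $J_\varepsilon(\ell,m)$ nor on the list of [L]. Then $M(\gamma)$ is simple whenever $\Delta(\gamma,\delta)\ge2$.*

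*Proof.* The manifold $M(\gamma)$ is irreducible by [S], boundary-irreducible by [W1], and atoroidal by Theorem 1.2. Suppose it is annular. Then it is Seifert fibered. Since $M$ is not on the list of [L], $M(\delta)$ is irreducible, hence a solid torus. But a non-trivial Seifert fibered surgery on a hyperbolic knot in a solid torus is integral [MM]. ∎

## References

[BGL] K. L. Baker, C. McA. Gordon and J. Luecke, *Obtaining genus 2 Heegaard splittings from Dehn surgery*, Algebr. Geom. Topol. 13 (2013), 2471–2634.

[C] L. Chen, *Spectral gap of scl in free products*, Proc. Amer. Math. Soc. 146 (2018), 3143–3151.

[EW] M. Eudave-Muñoz and Y.-Q. Wu, *Nonhyperbolic Dehn fillings on hyperbolic 3-manifolds*, Pacific J. Math. 190 (1999), 261–275.

[G] C. McA. Gordon, *Combinatorial methods in Dehn surgery*, Lectures at Knots '96, World Scientific, 1997, 263–290.

[GLi] C. McA. Gordon and R. A. Litherland, *Incompressible planar surfaces in 3-manifolds*, Topology Appl. 18 (1984), 121–144.

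[GL1] C. McA. Gordon and J. Luecke, *Dehn surgeries on knots creating essential tori, I*, Comm. Anal. Geom. 3 (1995), 597–644.

[GL2] C. McA. Gordon and J. Luecke, *Dehn surgeries on knots creating essential tori, II*, Comm. Anal. Geom. 8 (2000), 671–725.

[GL3] C. McA. Gordon and J. Luecke, *Toroidal and boundary-reducing Dehn fillings*, Topology Appl. 93 (1999), 77–90; arXiv:math/9801120.

[GL4] C. McA. Gordon and J. Luecke, *Non-integral toroidal Dehn surgeries*, Comm. Anal. Geom. 12 (2004), 417–485.

[GL5] C. McA. Gordon and J. Luecke, *Knots with unknotting number 1 and essential Conway spheres*, Algebr. Geom. Topol. 6 (2006), 2051–2116.

[HM1] C. Hayashi and K. Motegi, *Dehn surgery on knots in solid tori creating essential annuli*, Trans. Amer. Math. Soc. 349 (1997), 4897–4930.

[HM2] C. Hayashi and K. Motegi, *Only single twist on unknots can produce composite knots*, Trans. Amer. Math. Soc. 349 (1997), 4465–4479.

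[L] S. Lee, *Reducing and annular Dehn fillings*, Trans. Amer. Math. Soc. 359 (2007), 227–247.

[MM] K. Miyazaki and K. Motegi, *Seifert fibered manifolds and Dehn surgery III*, Comm. Anal. Geom. 7 (1999), 551–582.

[S] M. Scharlemann, *Producing reducible 3-manifolds by surgery on a knot*, Topology 29 (1990), 481–500.

[W1] Y.-Q. Wu, *Incompressibility of surfaces in surgered 3-manifolds*, Topology 31 (1992), 271–279.

[W2] Y.-Q. Wu, *Sutured manifold hierarchies, essential laminations, and Dehn surgery*, J. Differential Geom. 48 (1998), 407–437.
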